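\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CW}{\mathcal X}
\DeclareMathOperator{\carr}{carr}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }

\title{Simplicial approximation to CW complexes:\\ termination of local refinement and optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm of Tinarrage turns a finite CW complex into a homotopy equivalent simplicial complex. It comes with no bound on the size of the output, and its local variant was not known to terminate. We address both points. Local Delaunay refinement terminates for a suitable choice of the minimal set of facets to refine, whereas the approximation routine can run forever if sets of minimum cardinality are used. We then determine the optimal size. An $n$-dimensional CW complex with $m$ cells and $\lambda$-Lipschitz attaching maps can be converted into an $n$-dimensional simplicial complex with
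$O_n\big(m\,\lambda^{n^2-3n+3}\log m/\log(m\lambda)\big)$
simplices. For all $n\ge2$, $m\ge16n$ and $\lambda\ge1$, this is best possible up to a factor depending only on $n$, even if the output may have any dimension.
\end{abstract}

\section{Introduction}

\subsection{From cells to simplices}

Many classical spaces have a short description as CW complexes, while most topological software takes simplicial complexes as input. Up to homotopy, one can always pass from the first format to the second \cite[Theorem~2C.5]{Hatcher}. Tinarrage \cite{Tin} made this conversion practical. His algorithm reads the attaching maps and their Lipschitz constants, approximates each map on a spherical Delaunay triangulation, and glues in a simplicial ball.

The main theorem of \cite[Section~4.3]{Tin} states that the output has the correct homotopy type, and that the algorithm terminates if every facet is refined at every round. Termination is left open for the local variant, which is the one used in the reported computations. Moreover, although small output is the purpose of the method, the theorem gives no estimate of size. Table~\ref{tab} lists what we prove about these questions.

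\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Question} & \textbf{In \cite{Tin}} & \textbf{This article}\\
\hline
Local refinement, suitable minimal sets & open & terminates (Theorem~\ref{th:local})\\
Local routine, minimum-cardinality sets & open & may not stop (Theorem~\ref{th:loop})\\
Number of simplices needed & no bound & sharp order (Theorem~\ref{th:main})\\
\hline
\end{tabular}
\caption{Guarantees for simplicial approximation to CW complexes.}
\label{tab}
\end{table}

\subsection{Related work}

In a sequel \cite{Tin2}, Tinarrage found sharp covering constants for several families of Steiner points. They give contraction rates for global refinement of a sufficiently dense sample. For local refinement, the usual tool in mesh generation is a packing argument \cite{Ruppert}, which tolerates much freedom in the position of the inserted point \cite{CC}. We use such an argument too. The additional difficulty is that the facets are selected by a combinatorial solver, regardless of their size.

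Chambers, Dotterrer, Manin and Weinberger \cite[Proposition~2.1]{CDMW} proved a quantitative simplicial approximation theorem: a $\lambda$-Lipschitz map to a fixed finite complex is approximated at scale $1/\lambda$, through a controlled homotopy. Our induction builds on their argument, but its target changes with every dimension and depends on $\lambda$. Sharp orders of magnitude for the number of simplices are known for special families, such as triangulations of standard lens spaces \cite{LW}.

The closest lower bound is due to Kapovich and Schupp \cite{KS}. They showed that for most relators of length $\ell$, every presentation of the corresponding one-relator group has length $\Omega(\ell/\log\ell)$. This essentially covers our lower bound in dimension $2$ with a bounded number of cells; our interest is mainly in dimensions $3$ and higher. Matching a counting bound by tabulating all short blocks is an idea from circuit complexity, due to Shannon and Lupanov \cite{Shannon,Lupanov}.

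\subsection{Contributions}

Our main result is Theorem~\ref{th:main}. For $n$-dimensional CW complexes with $m$ cells and $\lambda$-Lipschitz attaching maps, it shows that the worst-case size of a smallest homotopy equivalent simplicial complex has order
\begin{equation}\label{eq:size}
\Sigma_n(m,\lambda)=\frac{m\,\lambda^{\kappa}\log m}{\log(m\lambda)},
\qquad \kappa=(n-1)(n-2)+1=n^2-3n+3.
\end{equation}
The upper bound is attained by an explicit algorithm, developed in Sections~\ref{sec:models} and~\ref{sec:rips}. It keeps the simplicial mapping cones of \cite{Tin}, but uses grids in place of Delaunay complexes. The lower bound is proved in Section~\ref{sec:count}. We count simplices of all dimensions, and we do not track the dependence on $n$.

Section~\ref{sec:local} is independent of the others and treats local refinement. One change to the solver makes the local algorithm terminate on every input, for all four Steiner rules of \cite{Tin} and with no density assumption beyond admissibility. An example shows that the approximation routine does need some such change. Proofs are given in Appendix~\ref{sec:proofs}.

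\subsection{Overview of the construction}\label{sec:overview}

\paragraph{Lipschitz CW complexes.}
Suppose that a set is covered by finitely many \emph{charts}, that is, maps from convex subsets of normed spaces. A \emph{chain} is a finite sequence of points, called nodes, with a choice of preimages in a common chart for every two consecutive nodes. Its length is the sum of the distances between these preimages. The \emph{chart distance} is the infimum of the lengths of chains joining two points. It is a pseudo-metric, possibly infinite. A map out of the set is $A$-Lipschitz if and only if its composition with every chart is.

Let $X$ be a finite CW complex, with characteristic maps defined on Euclidean unit balls. We write $d_k$ for the chart distance on the skeleton $X^k$ given by the cells of dimension at most $k$. For $n,m\ge2$ and $\lambda\ge1$, let $\CW(n,m,\lambda)$ be the class of complexes of dimension at most $n$, with at most $m$ cells, in which every attaching map
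\[
\phi\colon S^{k-1}\to (X^{k-1},d_{k-1}),\qquad k\ge2,
\]
is $\lambda$-Lipschitz for the Euclidean distance on $S^{k-1}$. Outside Section~\ref{sec:local}, the letters $c,C$ and the notations $O$, $\Theta$ refer to positive constants that depend only on $n$.

\paragraph{Sketch of the approach.}
An attaching map can stretch the previous skeleton by a factor $\lambda$, and these factors multiply. Seen from the boundary of an $n$-cell, the $2$-cells may have size $\lambda^{2-n}$ and the $1$-cells size $\lambda^{1-n}$. A triangulation of $S^{n-1}$ that resolves the $1$-cells has about $\lambda^{(n-1)^2}$ simplices.

We resolve only the $2$-cells, which takes $\lambda^{(n-1)(n-2)}$ simplices. Some of these simplices are sent to the graph $X^1$ by a map that is not simplicial. As graphs are aspherical, this map is described by one path of length $O(\lambda)$ per edge. We make it simplicial once, after all cells have been attached. This costs a factor $\lambda$, which a shared table of short paths reduces to $\lambda\log m/\log(m\lambda)$.

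Conversely, each of the $\lambda^{(n-1)(n-2)}$ small regions of the sphere can store a word of length $\lambda$ in the homotopy type of $X$. This accounts for the exponent $\kappa$ in both bounds.

\section{Local refinements of spherical Delaunay triangulations}\label{sec:local}

\subsection{The approximation routine}

\paragraph{Refinement.}
A finite set $P\subset S^d$, $d\ge1$, is \emph{admissible} if its geodesic covering radius $\rho(P)$ is less than $\pi/2$. The complex $\Del(P)$ is then the boundary of the convex hull of $P$, projected radially to $S^d$. Faces that are not simplices may be triangulated in any way. Each facet is inscribed in a cap of radius at most $\rho(P)$ whose interior misses $P$.

To \emph{refine} a facet is to add its Steiner points to $P$. The four rules of \cite{Tin} use the radial projections of, respectively, its centroid, the center of its smallest enclosing ball (minicenter), its edge midpoints, or the barycenters of all its faces.

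\paragraph{Constraints.}
Let $f\colon S^d\to|L|$ be continuous, where $L$ is a finite simplicial complex. The carrier $\carr(x)$ of $x\in|L|$ is the set of vertices at which $x$ has a positive barycentric coordinate. A \emph{planner} is a continuous choice of a path from $x$ to $y$, for $(x,y)$ in a neighborhood $U$ of the diagonal of $|L|\times|L|$.

A \emph{labelling} assigns to each vertex $v$ a vertex $g(v)\in\carr(f(v))$. On each facet $\sigma$, a \emph{test} accepts certain labellings of the vertices of $\sigma$. An accepted labelling must be simplicial on $\sigma$, and its linear extension must satisfy $(f(x),g(x))\in U$ for $x\in\sigma$. A labelling accepted on every facet is therefore a simplicial map homotopic to $f$. In \cite{Tin}, the planner constraints are passed to the solver as lists of allowed labels. We keep each constraint attached to the facet that imposes it, so that it disappears when that facet is dropped.

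A \emph{correction set} is a set of facets such that some labelling is accepted on all other facets. One round of the local routine \cite[Algorithm~1]{Tin} runs as follows.
\begin{enumerate}
\item If some facets accept no labelling, refine them.
\item Otherwise, if a labelling is accepted on all facets, return it.
\item Otherwise, refine a minimal correction set, supplied by a solver called \texttt{LHomDrop}.
\end{enumerate}

\subsection{Refining unsafe facets}

The \emph{rounding} $g_0$ labels $v$ with a vertex at which $f(v)$ has the largest coordinate, ties being broken in a fixed order. A facet is \emph{unsafe} if it does not accept $g_0$. The test has \emph{resolution} $\epsilon>0$ if every unsafe facet has an edge of Euclidean length at least $\epsilon$. This says that the test recognizes the classical simplicial approximation on small facets, as is also needed for global refinement in \cite{Tin}.

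Tests of positive resolution always exist. Following Milnor \cite{MilnorCW}, let $U$ consist of the pairs whose carriers meet, and join $x$ to $y$ by two segments through the point
\begin{equation}\label{eq:milnor}
\min(x,y)/\|\min(x,y)\|_1 ,
\end{equation}
where the minimum is taken in each barycentric coordinate. The coordinate of $f(v)$ at $g_0(v)$ is at least $1/(\dim L+1)$. By uniform continuity, on every sufficiently small facet $\sigma$ we have $g_0(v)\in\carr(f(x))$ for all vertices $v$ and points $x$ of $\sigma$. Thus $g_0$ is simplicial and $U$-close to $f$ there, and can be accepted. A Lipschitz constant for $f$ makes the threshold explicit.

Unlike a circumcenter, a Steiner point may be close to the boundary of the empty cap. Its depth can still be bounded in terms of the facet.

\begin{lemma}\label{lem:separation}
Let $P$ be admissible, and let a facet of $\Del(P)$ have an edge of Euclidean length $D$. Under each of the four rules, one of its Steiner points is at geodesic distance at least $D^2/(4(d+1)\tan\rho(P))$ from $P$.
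\end{lemma}

The unsafe facets form a correction set, as witnessed by $g_0$. We may therefore forbid \texttt{LHomDrop} to drop any other facet. A smallest solution of this restricted problem is minimal for inclusion among all correction sets, so it is a valid choice in step~3.

\begin{theorem}\label{th:local}
Use any of the four rules, any admissible initial set $P_0$, and any test of resolution $\epsilon>0$. If \texttt{LHomDrop} drops only unsafe facets, then the local routine stops after
\[
O_d\big((1+\epsilon^{-2}\tan\rho(P_0))^d\big)
\]
rounds, whether or not the correction sets are minimal. With these choices for every cell, the local variant of \cite[Algorithm~2]{Tin} terminates on every finite CW complex and returns a homotopy equivalent simplicial complex.
\end{theorem}

\subsection{Correction sets of minimum cardinality}

It is natural to ask the solver for as few facets as possible, with no restriction. This choice can fail, however ties are broken.

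\begin{theorem}\label{th:loop}
There is a complex $L$ on five vertices, with a planner defined on all of $|L|\times|L|$, for which the following holds. Let the test accept all simplicial labellings. Let $P_0\subset S^2$ be finite, with $\rho(P_0)\le1/10$ and no four points on a circle. Then there is a Lipschitz map $f\colon S^2\to|L|$ on which every run of the local routine that uses correction sets of minimum cardinality is infinite, under each of the four rules.
\end{theorem}

In this example, four coarse edges force labels that propagate along curves and conflict with a distant vertex. It is always cheaper to cut the curves after they have merged, so the four edges are never refined. The theorem concerns the routine with a general target $L$. We do not know whether the same failure occurs for the particular targets and planners built by \cite[Algorithm~2]{Tin}.

\section{Simplicial mapping cones relative to the 1-skeleton}\label{sec:models}

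We now turn to size. Fix $X\in\CW(n,m,\lambda)$, and write $\Gamma=X^1$ and $d_\Gamma=d_1/\lambda$.

\subsection{Graph models}

A \emph{graph model} is a triple $(K,Z,\theta)$, where $K$ is a finite simplicial complex, $Z\subset K$ is a full (that is, induced) subcomplex, and $\theta\colon|Z|\to\Gamma$ is continuous. Its space is
\[
W=\Gamma\cup_\theta|K|.
\]
We give $W$ the chart distance $d_W$ defined by the simplices of $K$, with the $\ell^1$ norm on barycentric coordinates, and by the cells of $\Gamma$, with lengths divided by $\lambda$. The \emph{height} $h\colon W\to[0,1]$ is zero on $\Gamma$, and on $|K|$ it is the sum of the coordinates at vertices outside $Z$. By fullness, the open set $\{h>0\}$ is $|K|\setminus|Z|$.

For $x\in|K|$ with $h(x)<1$, let $r_1(x)\in|Z|$ be obtained by erasing the coordinates outside $Z$ and normalizing. Put $r_u(x)=(1-u)x+u\,r_1(x)$ for $u\in[0,1]$. Extended by the identity on $\Gamma$, this deformation retracts $\{h<1\}\subset W$ onto $\Gamma$.

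\begin{lemma}\label{lem:metric}
Suppose that $\theta$ is $A$-Lipschitz from each simplex to $(\Gamma,d_\Gamma)$, with $A\ge1$.
\begin{enumerate}
\item[(a)] The height is $1$-Lipschitz. If $d_W(x,y)<h(x)$, then $h(y)>0$ and $\|x-y\|_1\le d_W(x,y)$.
\item[(b)] If $x,y\in|K|$ and $\|x-y\|_1<2$, then $d_W(x,y)\le2\|x-y\|_1$.
\item[(c)] On $\{h<1/2\}$, each $r_u$ is locally $4$-Lipschitz as a map to $W$, and $r_1$ is locally $4A$-Lipschitz as a map to $(\Gamma,d_\Gamma)$. The paths $u\mapsto r_u(x)$ are $2$-Lipschitz.
\end{enumerate}
\end{lemma}

\subsection{Attaching the cells}

We use the staircase mapping cylinder, as in \cite[Section~3]{Tin}. Let $g\colon S\to K$ be simplicial, and order the vertices of $S$ totally. The complex $M(g)$ consists of $K$ and of the sets $g(\alpha)\cup\beta$, where $\beta\ne\emptyset$, $\alpha\cup\beta\in S$, and no vertex of $\alpha$ exceeds $\min\beta$. It contains $S$. There is a simplicial retraction $p\colon M(g)\to K$ extending $g$. There is also a map $q\colon|S|\times[0,1]\to|M(g)|$, simplicial on the staircase triangulation, with $q(v,0)=g(v)$ and $q(v,1)=v$. The following facts are standard.

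\begin{lemma}\label{lem:cylinder}
The complex $M(g)$ collapses to $K$, and $p(q(x,u))=g(x)$ for all $x$ and $u$.
\end{lemma}

To attach a cell, we split its boundary sphere into a part of positive height and a part of small height. The first is approximated simplicially and joined to $K$ by a cylinder. The second is pushed into $\Gamma$ and added to $Z$. The whole sphere is then coned off.

\begin{proposition}\label{prop:model}
The complex $X$ is homotopy equivalent to the space of a graph model $(K,Z,\theta)$ in which $\dim K\le n$, $\dim Z\le n-1$, $K$ has $O(m\lambda^{(n-1)(n-2)})$ simplices, and $\theta$ sends each edge to a path of $d_1$-length $O(\lambda)$.
\end{proposition}

\section{Compressing paths with Rips complexes}\label{sec:rips}

It remains to remove the non-simplicial map $\theta$. We build a complex that contains $Z$ and collapses to $\Gamma$, and glue it to $K$ along $Z$. Assume that $\Gamma$ is connected. Let $T$ be its universal cover, a tree whose edges we give length $1$, and let $G$ be the deck group. Pulling back this cover by $\theta$ gives a simplicial $G$-cover $\tilde Z\to Z$ and an equivariant map $\tilde\theta\colon|\tilde Z|\to T$. For each vertex $v$ of $\tilde Z$, choose equivariantly a vertex $\bar v$ of $T$ within distance $1$ of $\tilde\theta(v)$.

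Fix an integer $s\ge1$. For a set $V$ of vertices of $T$, let $\Rips(V)$ be the complex of its subsets of diameter at most $s$. For a simplex $\tau\in\tilde Z$, let $T_\tau$ be the subtree spanned by the points $\bar v$, $v\in\tau$, and set
\[
V_\tau=\{u\in V(T_\tau)\mid d(u,\bar v)\in s\Z\ \text{ for some }v\in\tau\}.
\]
With $*$ denoting the join, we define a $G$-complex on the vertices of $T$ and $\tilde Z$:
\[
\tilde J=\Rips(V(T))\ \cup\ \bigcup_{\tau\in\tilde Z}\Rips(V_\tau)*\tau .
\]
The first term is the table of short paths. It allows the other terms to cross $T_\tau$ in steps of length $s$.

\begin{lemma}\label{lem:collapse}
The complex $\tilde J$ collapses equivariantly to $T$. If $\dim Z\le n-1$, then $\tilde J$ has an invariant subcomplex $\tilde J'$ of dimension at most $n$ that contains $\tilde Z$ and also collapses equivariantly to $T$.
\end{lemma}

The proof adapts Rips's contraction argument \cite[Chapter~III.$\Gamma$.3]{BH}. Passing to the quotient by $G$ gives the following estimate.

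\begin{proposition}\label{prop:compress}
Let $\Gamma$ be connected, with at most $m$ cells. Let $(K,Z,\theta)$ be a graph model with $N$ simplices, $\dim K\le n$ and $\dim Z\le n-1$, in which $\theta$ sends edges to paths of $d_1$-length at most $\ell$. For every integer $s\ge1$, its space is homotopy equivalent to a simplicial complex of dimension at most $n$ with $O(N(1+\ell/s)+D_s)$ simplices, where $D_1=m$ and $D_s=m(2m+1)^{sn}$ for $s\ge2$.
\end{proposition}

\section{Optimal size as a counting problem}\label{sec:count}

\subsection{Storing words in a homotopy type}

We first show that the stretching factors of Section~\ref{sec:overview} really do multiply.

\begin{lemma}\label{lem:shrink}
Let $n\ge3$, and let $Y_0$ be a wedge of circles and $2$-spheres, with one vertex $*$ and $b$ other cells. By attaching at most $(n-2)b$ cells of dimension at least $2$, along nullhomotopic $\lambda$-Lipschitz maps, one obtains a complex $Y$ of dimension at most $n-1$ with the following property. The characteristic map of every $j$-cell of $Y_0$, $j\in\{1,2\}$, is homotopic relative to the boundary to a $\lambda^{j+1-n}$-Lipschitz map $B^j\to(Y,d_{n-1})$.
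\end{lemma}

An iterated Whitehead product of two shrunken $2$-spheres now fits on a cap of $S^{n-1}$ of radius $O(\lambda^{2-n})$. So does its translate by any word of length $O(\lambda)$ in $\pi_1(Y)$. We attach $n$-cells along sums of such translates. An Alexander-type module recovers the words from the homotopy type, up to a small ambiguity.

\begin{proposition}\label{prop:types}
For each $n\ge2$ there is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and $m\ge16n$, the class $\CW(n,m,\lambda)$ contains at least $\exp(c\,m\lambda^\kappa\log m)$ homotopy types.
\end{proposition}

\subsection{Full algorithm}

Given $X\in\CW(n,m,\lambda)$, put
\begin{equation}\label{eq:s}
s=\max\Big\{1,\Big\lfloor\frac{\log\lambda}{2n\log(2m+1)}\Big\rfloor\Big\},
\end{equation}
and process each connected component as follows.
\begin{enumerate}
\item Build the graph model $(K,Z,\theta)$ of Proposition~\ref{prop:model}, one dimension at a time.
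\item Record the homotopy class of the path $\theta(e)$ for every edge $e$ of $Z$.
\item Build $J=|\tilde J'|/G$ as in Lemma~\ref{lem:collapse}.
\item Return the second barycentric subdivision of $J\cup_{|Z|}|K|$.
\end{enumerate}
We assume exact real arithmetic. An \emph{evaluation} of an attaching map at a point returns the cell containing its image and the coordinates of the image in that cell.

\begin{theorem}\label{th:main}
Let $n,m\ge2$ and $\lambda\ge1$, and let $\Sigma_n(m,\lambda)$ be given by \eqref{eq:size}.
\begin{enumerate}
\item[(a)] On every $X\in\CW(n,m,\lambda)$, the algorithm terminates after $O(m\lambda^\kappa)$ evaluations. It returns a simplicial complex homotopy equivalent to $X$, of dimension at most $n$, with at most $C\,\Sigma_n(m,\lambda)$ simplices.
\item[(b)] If $m\ge16n$, then there is $X\in\CW(n,m,\lambda)$ such that every simplicial complex homotopy equivalent to $X$, of any dimension, has at least $c\,\Sigma_n(m,\lambda)$ simplices.
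\item[(c)] If $m\ge16n$ and $\lambda\ge\lambda_0$, then $\CW(n,m,\lambda)$ contains $\exp(\Theta(m\lambda^\kappa\log m))$ homotopy types.
\end{enumerate}
\end{theorem}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:local}}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Let $v_0,\dots,v_d$ be the vertices of the facet. Since they are unit vectors, every convex combination $p=\sum b_iv_i$ satisfies
\[
1-\|p\|^2=\sum_i b_i\|v_i-p\|^2 .
\]
For the midpoint of the given edge, this equals $D^2/4$. The minicenter is a convex combination of vertices lying on the smallest enclosing sphere, whose radius is at least $D/2$, so it gives at least $D^2/4$. For the centroid, the two ends of the edge contribute at least $D^2/(2(d+1))$. Hence every rule inserts a point $y=p/\|p\|$ with
\[
\frac1{\|p\|}-1\ \ge\ \frac{1-\|p\|^2}{2}\ \ge\ \frac{D^2}{4(d+1)} .
\]
Let $u$ and $\Delta\le\rho(P)$ be the center and radius of the empty cap, and let $\alpha=d(u,y)$. Since $\langle u,p\rangle=\cos\Delta$, we have $\cos\alpha=\cos\Delta/\|p\|$. Thus $\alpha<\Delta$, and
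\[
(\Delta-\alpha)\sin\Delta\ \ge\ \cos\alpha-\cos\Delta\ \ge\ \frac{D^2\cos\Delta}{4(d+1)} .
\]
The cap is empty, so $d(y,P)\ge\Delta-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
A facet that accepts no labelling is unsafe, and the correction set of step~3 is nonempty. So every round but the last refines an unsafe facet. The covering radius never increases. By Lemma~\ref{lem:separation}, each such round inserts a point at distance at least $\delta=\epsilon^2/(4(d+1)\tan\rho(P_0))$ from all points of earlier rounds. A $\delta$-separated subset of $S^d$ has $O_d((1+1/\delta)^d)$ points, which bounds the number of rounds.

The full algorithm calls the routine once for each cell of dimension at least $2$, and its simplification step only deletes vertices. Hence it terminates. Each attaching map is replaced by a homotopic simplicial map, so the output is homotopy equivalent to the input, by the correctness part of \cite[Section~4.3]{Tin}.
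\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loop}]
Let $L$ be the cone over the complex whose maximal faces are
\[
\{a_1,a_2,a_3\},\quad\{b,a_1\},\quad\{b,a_2\},\quad\{b,a_3\}.
\]
Being a contractible subcomplex of the $4$-simplex, $|L|$ is a retract of it. Retracting straight segments gives a planner on $|L|\times|L|$. Note that $\{b,a_i,a_j\}\notin L$ for $i\ne j$.

\step{The map}
Write $\rho=\rho(P_0)$. In every run, the facets are convex, have diameter at most $2\rho$, and contain their Steiner points. The set $P^*$ of all points obtainable from $P_0$ by finitely many refinements is countable. Fix $w\in P_0$. We choose coordinates $(x,y,z)$ such that:
\begin{itemize}
\item the circle $\{z=0\}$ contains $w$ and no point of $P^*\setminus\{\pm w\}$;
\item the circle $\{x=0\}$ misses $P^*$, and $w$ is within distance $\rho$ of $(1,0,0)$.
\end{itemize}
To do so, take a generic $z$-axis orthogonal to $w$, and then a generic $x$-axis close to $w$. The convex open sets
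\[
\Omega_1=\{x>0,\ z>0\},\qquad\Omega_2=\{x>0,\ z<0\},\qquad\Omega_3=\{x<0\}
\]
cover $P^*\setminus\{w\}$. Their complement $F$ is the union of the circle $\{x=0\}$ and the half-circle $E=\{z=0,\ x\ge0\}$.

For each of the four points $(0,\pm1,\pm1)/\sqrt2$, choose a facet of $\Del(P_0)$ containing it, and an edge of this facet that crosses $\{x=0\}$. Call these edges the \emph{seeds}, and let $A$ be the set of their endpoints. Put $\psi=d(\cdot,F)/(d(\cdot,F)+d(\cdot,A))$, and define
\[
f=b\ \text{ on }F,\qquad f=(1-\psi)b+\psi a_i\ \text{ on }\Omega_i .
\]
This map is Lipschitz. The possible labels are $b$ at $w$, $a_i$ on $A\cap\Omega_i$, and both $b$ and $a_i$ on $\Omega_i\setminus A$.

Each seed determines a path $\gamma$ in $F$. It starts where the seed crosses $\{x=0\}$, follows this circle to the nearer of the points $(0,\pm1,0)$, and then follows $E$ to $w$. We exclude the endpoint $w$, so $\gamma$ misses $P^*$. The two paths through $(0,1,0)$ are called eastern, and the other two western.

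\step{Correction sets}
Suppose that $P_0\subset P\subset P^*$ and that the seeds are edges of $\Del(P)$. We claim that for each of the four paths $\gamma$, every correction set contains a facet that meets $\gamma$.

Otherwise, some labelling is simplicial on all facets meeting $\gamma$. Call a simplex \emph{active} if none of its vertices has label $b$. The seed is active. By convexity, an active edge that meets $\gamma$ has its ends in two different regions, so its labels are $a_i\ne a_j$. As $\{b,a_i,a_j\}\notin L$, both facets on this edge are active. Since $\gamma$ contains no vertex, the facets meeting it are connected through edges meeting it. All of them are therefore active. But one of them contains $w$, whose label is $b$. This proves the claim, and shows that step~2 does not succeed.

Next, label $w$ by $b$ and every vertex in $\Omega_i$ by $a_i$. This is simplicial except on the two facets at $w$ whose opposite edge crosses $\{z=0\}$. So there is a correction set of size two. These two facets accept the constant labelling $b$, so step~1 does not apply.

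No facet meets both an eastern and a western path. Indeed, the part of an eastern path outside $E$ has $y\ge1/\sqrt2-2\rho>3\rho$, while the western paths have $y\le\rho$; the symmetric statement also holds. Such a facet would thus contain points of $E$ on both sides of $w$. The vertex $w$ would then be interior to a segment in the facet, which is impossible.

It follows that a minimum correction set consists of one facet meeting both eastern paths and one facet meeting both western paths. Each of them contains a point with $x\ge0$, $z\ge0$ and a point with $x\ge0$, $z\le0$. By convexity, each meets $E$.

\step{Conclusion}
As long as the seeds are present, all inserted points lie within $2\rho$ of $E$. The circumscribed caps of the four chosen facets are at distance at least $\pi/4-2\rho>2\rho$ from $E$. These facets, and hence the seeds, survive the round. By induction, the routine never stops.
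\end{proof}

In this example every labelling is simplicial on the $1$-skeleton. Solving skeleton by skeleton, as suggested in \cite{Tin}, therefore does not change the outcome.

\subsection{Proofs for Section~\ref{sec:models}}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
(a) The height is $1$-Lipschitz on every chart. A chain from $x$ of length less than $h(x)$ thus has all its nodes in $|K|\setminus|Z|$. It uses only simplices of $K$, and the triangle inequality for $\|\cdot\|_1$ applies.

(b) We have $\|\min(x,y)\|_1=1-\frac12\|x-y\|_1>0$. Both $x$ and the point \eqref{eq:milnor} are at $\ell^1$-distance $\frac12\|x-y\|_1$ from the vector $\min(x,y)$, and they lie in a common simplex. The same holds for $y$. This gives a chain of length at most $2\|x-y\|_1$.

(c) Short chains from a point of $\{h<1/2\}$ have all their nodes in this set, so it suffices to check the bounds in each chart. On the cells of $\Gamma$, the maps are the identity. On a simplex, erasing coordinates is $1$-Lipschitz, and normalizing is $4$-Lipschitz on vectors of norm at least $1/2$. By fullness, $r_1$ takes its values in one face belonging to $Z$, on which $\theta$ is $A$-Lipschitz. Finally, simplices have diameter at most $2$.
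\end{proof}

A vertex $u$ of a finite complex is \emph{dominated} by a vertex $u'\ne u$ if $\alpha\cup\{u'\}$ is a simplex for every simplex $\alpha\ni u$. The complex then collapses to the subcomplex obtained by deleting $u$: remove the pairs $(\alpha,\alpha\cup\{u'\})$ with $u\in\alpha$ and $u'\notin\alpha$, by decreasing dimension.

\begin{proof}[Proof of Lemma~\ref{lem:cylinder}]
Delete the vertices of $S$ in increasing order. When $v$ is reached, a remaining simplex containing it has the form $g(\alpha)\cup\beta$ with $v=\min\beta$. Then $g(\alpha\cup\{v\})\cup\beta$ is also a simplex, so $v$ is dominated by $g(v)$. The two sides of the identity are linear on each staircase simplex and agree on vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
For $k=1,\dots,n$, we construct a graph model $(K,Z,\theta)$ with space $W$ and a homotopy equivalence $\Psi_k\colon X^k\to W$ such that:
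\begin{enumerate}
\item[(i)] $\dim K\le k$, $\dim Z\le k-1$, and $K$ has $O(m\lambda^{(k-1)(k-2)})$ simplices;
\item[(ii)] $\theta$ is $C$-Lipschitz from each simplex to $(\Gamma,d_\Gamma)$;
\item[(iii)] $\Psi_k$ is $C\lambda^{k-2}$-Lipschitz from $d_k$ to $d_W$.
\end{enumerate}
The case $k=n$ gives the proposition. For $k=1$, take $K=\emptyset$ and the identity map.

Suppose that the model for $k-1$ is given. We describe the construction for one $k$-cell, with attaching map $\phi$. It is performed for all $k$-cells in parallel, over the same old model, so that the constants do not depend on $m$. On spheres, balls and their products with an interval, we check Lipschitz bounds locally, or on each piece of a finite polyhedral decomposition. Summing along shortest paths then gives a global bound, with a loss of at most $\pi/2$.

\step{Triangulating the sphere}
The map $f=\Psi_{k-1}\circ\phi$ is $C\lambda^{k-2}$-Lipschitz. For an integer $R\ge1$, let $S$ be the Freudenthal triangulation of the unit grid on the boundary of $[-R,R]^k$. It has $O(R^{k-1})$ simplices. We identify $|S|$ with $S^{k-1}$ by radial projection. The barycentric coordinate map $S^{k-1}\to(|S|,\|\cdot\|_1)$ is $CR$-Lipschitz, and its inverse is $C/R$-Lipschitz on each simplex.

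Put $\varepsilon=1/(8(n+1))$. Choose $R=\Theta(\lambda^{k-2})$ so that the image under $f$ of every simplex has diameter less than $\varepsilon$. Let $\eta=h\circ f$. Define two subcomplexes of $S$:
\begin{itemize}
\item $S_0$ is the full subcomplex on the vertices with $\eta\le3\varepsilon$;
\item $S_1$ consists of the simplices not in $S_0$ and all their faces.
\end{itemize}
Then $S=S_0\cup S_1$, with $\eta<4\varepsilon$ on $|S_0|$ and $\eta>2\varepsilon$ on $|S_1|$. Every simplex of $S_{01}=S_0\cap S_1$ is a proper face of a simplex of $S$, so $\dim S_{01}\le k-2$.

\step{First homotopy}
For a vertex $v$ with $\eta(v)>0$, let $g(v)$ be a vertex of $K$ at which $f(v)$ has the largest coordinate. This coordinate is at least $1/(n+1)=8\varepsilon$. In particular, $g(v)\in Z$ if $v\in S_0$.

Let $x$ be a point with $\eta(x)\ge\varepsilon$, and $v$ a vertex of a simplex containing $x$. By Lemma~\ref{lem:metric}(a), $g(v)$ is defined and $\|f(x)-f(v)\|_1<\varepsilon$. Hence $g(v)\in\carr(f(x))$. So $g$ is simplicial on all simplices containing $x$, and $g(x)$ lies in the simplex spanned by $\carr(f(x))$. In particular, we have simplicial maps $g\colon S_1\to K$ and, by fullness, $g\colon S_{01}\to Z$.

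Let $\chi=\min\{1,\max\{0,\eta/\varepsilon-1\}\}$. Consider the homotopy
\[
(x,u)\mapsto f(x)+u\,\chi(x)\,(g(x)-f(x)),
\]
understood to be $f(x)$ where $\eta(x)\le\varepsilon$. Near a point with $\eta<\varepsilon$, it equals $f$. Near a point with $\eta\ge\varepsilon$, the maps $f$, $g$ and $\chi$ are $CR$-Lipschitz in coordinates, by Lemma~\ref{lem:metric}(a). By part (b), the homotopy is $CR$-Lipschitz into $W$. It ends at a map $f_1$ that equals $g$ on $|S_1|$. On $|S_0|$ it moves points towards $|Z|$, so that $h\circ f_1<4\varepsilon<1/2$ there.

\step{Second homotopy}
Use $r_u\circ f_1$ on $|S_0|$ and the constant homotopy on $|S_1|$. These agree on $|S_{01}|$, which $f_1$ maps to height $0$. By Lemma~\ref{lem:metric}(c), this homotopy is $CR$-Lipschitz. It ends at a map $f_2$ that equals $g$ on $|S_1|$ and sends $|S_0|$ to $\Gamma$. By the same lemma and (ii), $f_2$ is $CR$-Lipschitz from each spherical simplex of $S_0$ to $(\Gamma,d_\Gamma)$. In barycentric coordinates, it is therefore $C$-Lipschitz on each such simplex.

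\step{The new model}
Order the vertices of $S$ so that those of $S_0$ come first. Let $M_1$ and $M_{01}\subset M_1$ be the cylinders of $g\colon S_1\to K$ and $g\colon S_{01}\to Z$. Define
\[
K'=M_1\cup\Cone(S),\qquad Z'=M_{01}\cup S_0,\qquad
\theta'=\begin{cases}\theta\circ p&\text{on }|M_{01}|,\\ f_2&\text{on }|S_0|,\end{cases}
\]
where the cone has a new apex $o$. Both formulas for $\theta'$ give $\theta\circ g$ on $|S_{01}|$.

We check that $Z'$ is full. Consider a simplex of $K'$ with all its vertices in $Z'$. If it belongs to $K$ or to $\Cone(S)$, we use the fullness of $Z$ or of $S_0$. Otherwise it is $g(\alpha)\cup\beta$, where $\beta$ is nonempty and has its vertices in $S_0$. By the choice of the order, the vertices of $\alpha$ are in $S_0$ too. So $\alpha\cup\beta\in S_{01}$, and the simplex belongs to $M_{01}$.

Thus $(K',Z',\theta')$ is a graph model, and it satisfies (ii). It satisfies (i), because $\dim S_{01}\le k-2$ and each cell adds $O(R^{k-1})$ simplices. Let $W'$ be its space. The inclusion $W\to W'$ is $1$-Lipschitz.

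\step{Third homotopy and extension}
Let $W''\subset W'$ be obtained by gluing $|M_1|$ to $\Gamma$ along $|M_{01}|$. The inclusions $K\subset M_1$ and $Z\subset M_{01}$ are homotopy equivalences, by Lemma~\ref{lem:cylinder}. Pushouts along subcomplex inclusions preserve homotopy equivalences \cite[7.5.7]{Brown}, so $W\subset W''$ is one too. The space $W'$ is obtained from $W''$ by attaching the ball $|\Cone(S)|$. The attaching map $f_3$ is induced by $S_1\subset M_1$ on $|S_1|$, and equals $f_2$ on $|S_0|$.

A homotopy from $f_2$ to $f_3$ in $W''$ is given by $q$ on $|S_1|$ and by the constant homotopy on $|S_0|$. These agree on $|S_{01}|$, where $\theta'(q(x,u))=\theta(g(x))$ by Lemma~\ref{lem:cylinder}. This homotopy is $CR$-Lipschitz on each prism. Concatenating the three homotopies gives a homotopy $H$ from $f$ to $f_3$ in $W''$, which is $CR$-Lipschitz for $d_{W'}$.

Extend $\Psi_{k-1}$ over the cell by sending $tx\in B^k$, where $x\in S^{k-1}=|S|$, to
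\[
(1-2t)\,o+2t\,x\in|\Cone(S)|\quad\text{if }t\le\tfrac12,
\qquad H(x,2-2t)\quad\text{if }t\ge\tfrac12 .
\]
This is the standard extension of a homotopy equivalence over cells whose attaching maps correspond up to homotopy. It is again a homotopy equivalence \cite[Lemmas~3.6 and~3.7]{MilnorMorse}. The resulting map $\Psi_k$ is $CR$-Lipschitz on the chart of each $k$-cell, and $C\lambda^{k-3}$-Lipschitz on the charts of the lower cells. This proves (iii).
\end{proof}

\subsection{Proofs for Section~\ref{sec:rips}}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
The group $G$ is torsion-free and acts freely on vertices, so it acts freely on the simplices of $\tilde J$. There are finitely many orbits. Suppose that $\alpha$ has a unique proper coface $\beta$ in an invariant subcomplex. Then the translates of $(\alpha,\beta)$ are pairwise disjoint free pairs, and can be collapsed at once. All collapses below are performed on whole orbits in this way.

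\step{Removing $\tilde Z$}
We treat the orbits of simplices $\sigma\in\tilde Z$ by decreasing dimension, each time removing all simplices that contain $\sigma$. When $\sigma$ is reached, its link is the finite complex
\[
\Lambda=\bigcup_{\tau\supseteq\sigma}\Rips(V_\tau).
\]
Fix $v\in\sigma$. We show that $\Lambda$ collapses to $\bar v$, by deleting its other vertices in order of decreasing distance from $\bar v$.

Let $u\ne\bar v$ be a farthest remaining vertex. Let $u'$ be the point of the segment $[u,\bar v]$ whose distance from $\bar v$ is the largest multiple of $s$ strictly below $d(u,\bar v)$. Then $d(u,u')\le s$. Let $\alpha\ni u$ be a remaining simplex, say $\alpha\in\Rips(V_\tau)$. Since $v\in\tau$, we have $u'\in V_\tau$. Take $y\in\alpha$. If $u'\in[y,\bar v]$, then
\[
d(y,u')=d(y,\bar v)-d(u',\bar v)\le d(u,u')\le s .
\]
Otherwise $u'\in[y,u]$, because $T$ is a tree, and $d(y,u')\le d(y,u)\le s$. Hence $\alpha\cup\{u'\}\in\Rips(V_\tau)$, and $u$ is dominated by $u'$.

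Join these collapses with $\sigma$, and then remove the pair $(\sigma,\sigma\cup\{\bar v\})$. This deletes exactly the simplices containing $\sigma$. After all $\sigma$ have been treated, $\Rips(V(T))$ remains.

\step{Collapsing the Rips complex}
Orient the edges of $T$ invariantly. Let $\alpha$ be a simplex of diameter $j\ge2$. In a tree, all pairs of points of $\alpha$ at distance $j$ have the same midpoint, and $\alpha$ lies within $j/2$ of it. Let $z(\alpha)$ be this midpoint if $j$ is even, and the initial vertex of the edge containing it if $j$ is odd. Then $\alpha$ lies within $\lceil j/2\rceil<j$ of $z(\alpha)$. Adding or deleting $z(\alpha)$ therefore changes neither the diameter nor the midpoint.

The simplices outside $T$ are thus partitioned into pairs $(\alpha,\alpha\cup\{z\})$ with $z=z(\alpha)\notin\alpha$. Remove them by decreasing diameter, and for equal diameters by decreasing dimension. When $\alpha$ is reached, a remaining proper coface $\beta$ has the same diameter, hence the same $z$. If $\beta\setminus\{z\}$ were larger than $\alpha$, then the pair of $\beta$ would already be gone. So $\beta=\alpha\cup\{z\}$, and the pair is free.

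\step{Reducing the dimension}
Let $\tilde J'$ consist of $T$ and of those pairs in the above sequence whose larger member has dimension at most $n$. It contains the $(n-1)$-skeleton of $\tilde J$ and has dimension at most $n$. It is therefore a subcomplex, and it contains $\tilde Z$. A free pair stays free in any subcomplex containing it. So the same sequence, with the absent pairs skipped, collapses $\tilde J'$ to $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
The space $J=|\tilde J'|/G$ contains $|Z|$ and deformation retracts onto $\Gamma$. The inclusion of $|\tilde Z|$ and the map $\tilde\theta$ are equivariant maps from a free $G$-complex to the contractible space $|\tilde J'|$. By induction on the orbits of simplices, they are equivariantly homotopic. Hence $\theta$ is homotopic in $J$ to the inclusion of $|Z|$. By \cite[Proposition~0.18]{Hatcher},
\[
\Gamma\cup_\theta|K|\ \simeq\ J\cup_\theta|K|\ \simeq\ J\cup_{|Z|}|K| .
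\]
The last space is an unordered $\Delta$-complex of dimension at most $n$: it is made of simplices, identified along faces by linear isomorphisms, with each open simplex embedded. Its second barycentric subdivision is a simplicial complex \cite[Appendix]{Hatcher}, with $O(1)$ simplices per cell.

It remains to count the orbits of simplices in $\tilde J'$. Let $\tau\in\tilde Z$ and $v\in\tau$. The tree $T_\tau$ is a union of at most $n$ segments starting at $\bar v$, each of length at most $\ell+2$. On each segment, $O(1+\ell/s)$ points have distance from $\bar v$ in $s\Z$, and at most three of them lie in any ball of radius $s$. So $V_\tau$ has $O(1+\ell/s)$ points, each with at most $3n^2$ neighbors in $\Rips(V_\tau)$. The join $\Rips(V_\tau)*\tau$ thus has $O(1+\ell/s)$ simplices, and there are at most $N$ orbits of such $\tau$.

If $s=1$, then $\Rips(V(T))=T$ has at most $m$ orbits of simplices. In general, a simplex of $\Rips(V(T))$ of dimension at most $n$ is given by one vertex and by $n$ vertices within distance $s$ of it, repetitions being allowed. A ball of radius $s$ has at most $(2m+1)^s$ vertices. This gives at most $D_s$ orbits.
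\end{proof}

\subsection{Proofs for Section~\ref{sec:count}}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Fix a $j$-cell of $Y_0$, and let $\iota_j$ be its characteristic map. For $k=j+1,\dots,n-1$, we attach one $k$-cell and define a $\lambda^{j-k}$-Lipschitz map $\iota_k\colon(B^j,\partial B^j)\to(Y^k,*)$.

Extend $\iota_{k-1}$ by $*$ to all of $\R^j$. This amounts to composing with the nearest-point projection to $B^j$, so the Lipschitz constant is unchanged. Put $\delta=\lambda^{j-k}$, and attach a $k$-cell along
\[
\phi(x_1,\dots,x_k)=\iota_{k-1}(x_1/\delta,\dots,x_j/\delta).
\]
This map is $\lambda$-Lipschitz. It is nullhomotopic, because the formula makes sense on $B^k$. With $\Phi$ the new characteristic map, set
\[
\iota_k(y)=\Phi\big(\delta y,0,\dots,0,\sqrt{1-\delta^2}\big).
\]
This map is $\delta$-Lipschitz and sends $\partial B^j$ to $*$. Moving the last coordinate linearly to $\sqrt{1-\delta^2\|y\|^2}$ is a homotopy to $\iota_{k-1}$ relative to the boundary. The required map is $\iota_{n-1}$.
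\end{proof}

The next lemma bounds the ambiguity in recovering polynomials from a module. Let $A$ be a free abelian group with basis $z,z_1,\dots,z_r$, and let $\Q[A]$ be its ring of Laurent polynomials. A \emph{code} is an element $1+zq$, where $q\in\Q[z_1,\dots,z_r]$ has at least two terms. We call a $\Q[A]$-module \emph{marked} if it is the direct sum of a torsion-free module and of cyclic modules $\Q[A]/(p)$, where $p$ ranges, possibly with repetitions, over all of $z-2,z_1-2,\dots,z_r-2$ and over at most $r$ codes.

\begin{lemma}\label{lem:recover}
Let $\mu\le r$. Suppose that a marked module is known up to isomorphism of pairs (group, module), without the basis. Then there are at most $(r+1)^{2r+1}$ possibilities for a $\mu$-tuple of its codes, written as polynomials in $z,z_1,\dots,z_r$.
\end{lemma}

\begin{proof}
The ring $\Q[A]$ is factorial, and its units are the elements with one term. A code has degree one in $z$ and constant coefficient $1$, so it is prime. The binomials $z-2$ and $z_j-2$ are prime too. Hence the nonzero associated primes of the module are exactly the ideals $(p)$.

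Associates have the same number of terms. Moreover, for $a,a'\in A\setminus\{1\}$, the elements $a-2$ and $a'-2$ are associates only if $a=a'$. So the basis is the set of $a\in A$ such that $(a-2)$ is a nonzero associated prime. It can be ordered in $(r+1)!$ ways. Once it is ordered, each of the at most $r$ other primes has at most one generator that is a code, as one sees by comparing the terms of lowest degree in $z$. There are thus at most $(r+1)!\,r^\mu$ tuples.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:types}]
Put $\mu=\lfloor m/(8n)\rfloor\ge2$. We first assume that $n\ge3$, and put $s=\lfloor\lambda\rfloor$.

\step{The skeleton}
Let $Y_0$ be the wedge of circles $t,a_1,\dots,a_\mu$ and of $2$-spheres $x_i,y_i$, for $1\le i\le2\mu+1$. Let $Y$ be given by Lemma~\ref{lem:shrink}. Relative to $Y_0$, it is homotopy equivalent to a wedge of $Y_0$ with spheres of dimension at least $2$. Its fundamental group $G$ is free on $t,a_1,\dots,a_\mu$. Consider the Whitehead products
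\[
\beta_i=[x_i,[x_i,\dots,[x_i,y_i]\dots]]\in\pi_{n-1}(Y),
\]
with $n-3$ occurrences of $x_i$. For $n=3$, this means $\beta_i=y_i$.

We claim that $\pi_{n-1}(Y)\otimes\Q$ is a free $\Q G$-module, with a basis containing all the $\beta_i$. The universal cover of $Y$ is homotopy equivalent to a wedge of simply connected spheres. Its rational homotopy Lie algebra is the free graded Lie algebra on the classes of these spheres \cite[Section~24]{FHT}, and $G$ permutes these generators freely. Grade the algebra by the multiset of generators occurring in a bracket. Since $G$ is torsion-free, it permutes the nonempty finite multisets freely. Choosing a rational basis in one multidegree of each orbit therefore gives a $\Q G$-basis. The $\beta_i$ are homogeneous, with multidegrees in distinct orbits. They are nonzero, because $x_i^{n-3}y_i$ has coefficient $\pm1$ in the expansion of $\beta_i$ in the tensor algebra. The claim follows.

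\step{Lipschitz representatives}
Map the round sphere $S^2$ to $Y$ by projecting its upper hemisphere to $B^2$, applying a map of Lemma~\ref{lem:shrink}, and sending the lower hemisphere to $*$. This represents $x_i$ or $y_i$ by a $C\lambda^{3-n}$-Lipschitz map. Fix once and for all a Lipschitz representative $(B^{n-1},\partial B^{n-1})\to(S^2\vee S^2,*)$ of the above Whitehead product. Composing gives a $C\lambda^{3-n}$-Lipschitz representative of $\beta_i$.

By Lemma~\ref{lem:shrink}, a word $w\in G$ of length at most $2s$ is represented by a loop of length at most $4s\lambda^{2-n}\le4\lambda^{3-n}$. Place $\beta_i$ on the ball of radius $1/2$, and run this loop radially on the surrounding shell. This shows that $\pm w\beta_i$ has a $C\lambda^{3-n}$-Lipschitz representative on $B^{n-1}$.

For large $\lambda$, the sphere $S^{n-1}$ contains $M+1$ disjoint caps of radius $C'\lambda^{2-n}$, where $M=\Theta(\lambda^{(n-1)(n-2)})$ and $M\ge2$. Put a rescaled representative on each cap, and send the rest of the sphere to $*$. If the constant $C'$ is large enough, this map is $\lambda$-Lipschitz. Hence $p\beta_i$ has a $\lambda$-Lipschitz representative whenever $p\in\Z G$ is a sum of at most $M+1$ signed words of length at most $2s$.

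\step{The family}
Let $\mathcal W$ be the set of the $\mu^s$ words $a_{j_0}t\,a_{j_1}t\cdots a_{j_{s-1}}t$. For a tuple $E=(E_1,\dots,E_\mu)$ of $M$-element subsets of $\mathcal W$, define
\[
p_i=1+\sum_{w\in E_i}w,\qquad p_{\mu+i}=a_i-2\qquad(1\le i\le\mu),\qquad p_{2\mu+1}=t^s-2 .
\]
Let $X_E$ be obtained from $Y$ by attaching an $n$-cell along each $p_i\beta_i$. It has at most $1+(n-1)(5\mu+3)+2\mu+1\le8n\mu$ cells, so $X_E\in\CW(n,m,\lambda)$. Its fundamental group is $G$. Attaching the $n$-cells divides $\pi_{n-1}$ by the submodule generated by the attaching maps. Therefore
\[
\pi_{n-1}(X_E)\otimes\Q\ \cong\ (\text{free module})\ \oplus\ \bigoplus_i\Q G/\Q G\,p_i .
\]
For large $\lambda$ we have $M\le2^{s/2}$. The number of tuples $E$ is then
\begin{equation}\label{eq:tuples}
\binom{\mu^s}{M}^{\mu}\ \ge\ (\mu^s/M)^{\mu M}\ \ge\ \mu^{\mu sM/2}.
\end{equation}

\step{Recovering the words}
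Let $H$ be the kernel of the homomorphism $G\to\Z/s$ with $t\mapsto1$ and $a_j\mapsto0$. It is free on $t^s$ and the elements $t^ka_jt^{-k}$, $0\le k<s$. Denote their classes in the abelianization $A$ of $H$ by $z$ and $z_{j,k}$, and put $r=\mu s$. Conjugation by $t$ fixes $z$ and shifts the index $k$ cyclically.

All the $p_i$ lie in $\Q H$. The word $a_{j_0}t\cdots a_{j_{s-1}}t$ has class $z\prod_kz_{j_k,k}$. Hence, for $i\le\mu$, the image of $p_i$ in $\Q[A]$ is a code, and it determines $E_i$. The decomposition $\Q G=\bigoplus_k\Q H\,t^k$ gives an isomorphism of left $\Q H$-modules
\[
\Q G/\Q G\,p_i\ \cong\ \bigoplus_{k=0}^{s-1}\Q H/\Q H\,(t^kp_it^{-k}).
\]
It follows that $\Q[A]\otimes_{\Q H}(\pi_{n-1}(X_E)\otimes\Q)$ is a marked module. Its codes are the cyclic shifts of the images of $p_1,\dots,p_\mu$.

Now fix a space $X$ in the family. A homotopy equivalence $X_E\to X$ carries $H$ to the kernel of one of the $s^{\mu+1}$ homomorphisms $\pi_1(X)\to\Z/s$. This kernel and $X$ determine the marked module of $X_E$ up to isomorphism of pairs. By Lemma~\ref{lem:recover}, the number of tuples $E$ with $X_E\simeq X$ is at most
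\[
s^{\mu+1}(r+1)^{2r+1}=\exp\big(O(\mu s\log(\mu s))\big).
\]
We have $\log(\mu s)\le(1+\log_2s)\log\mu$ and $M\ge c\lambda^2$. So for $\lambda$ large in terms of $n$, this number is at most $\mu^{\mu sM/4}$. By \eqref{eq:tuples}, there are at least $\mu^{\mu sM/4}$ homotopy types. Since $sM=\Theta(\lambda^\kappa)$, this proves the proposition for $n\ge3$.

\step{Dimension two}
Put $s=\lfloor\lambda/3\rfloor$. Take the presentation complex with generators $t,a_1,\dots,a_\mu$ and $b_1,\dots,b_{2\mu+1}$, and with one relator for each $b=b_i$. For $i\le\mu$, the relator is
\[
b\,t\,b\,a_{j_1}b\,a_{j_2}b\cdots a_{j_s}b\,(t\,a_{j_1}\cdots a_{j_s})^{-1},
\]
where the sequence $(j_1,\dots,j_s)$ is chosen freely for each $i$. The other relators are $aba^{-1}b^{-2}$, one for each $a\in\{t,a_1,\dots,a_\mu\}$. There are $\mu^{\mu s}$ choices. Each complex has $5\mu+4\le m$ cells. A word of length $\ell$, run at constant speed, is $(\ell/2)$-Lipschitz. Here $\ell\le3s+4$, so the complexes lie in $\CW(2,m,\lambda)$ for $\lambda\ge4$.

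Every $b_i$ is torsion in $H_1$. Thus $A=H_1/\text{torsion}$ is free on the classes $z,z_1,\dots,z_\mu$ of $t,a_1,\dots,a_\mu$. Consider the cover with deck group $A$. Its module of rational $1$-cycles is the direct sum of a torsion-free module, supported on the lifts of $t$ and the $a_j$, and of the free module on the $b_i$. The relators have boundaries
\[
\big(1+z(1+z_{j_1}+z_{j_1}z_{j_2}+\dots+z_{j_1}\cdots z_{j_s})\big)\,b,\qquad(z-2)\,b,\qquad(z_j-2)\,b .
\]
The first rational homology of the cover is therefore a marked module with $r=\mu$, and its codes determine the chosen sequences. By Lemma~\ref{lem:recover}, there are at least $\mu^{\mu s}/(\mu+1)^{2\mu+1}$ homotopy types. For large $\lambda$, this is at least $\mu^{\mu s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) The integer $s$ of \eqref{eq:s} satisfies $c\log(m\lambda)/\log m\le s\le C\sqrt\lambda$. If $s\ge2$, then also $(2m+1)^{sn}\le\sqrt\lambda$. Apply Propositions~\ref{prop:model} and~\ref{prop:compress} to a component with $m'$ cells. The result has the homotopy type of the component and dimension at most $n$. Its number of simplices is
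\[
O\big(m'\lambda^{\kappa-1}(1+\lambda/s)+m'\sqrt\lambda\big)=O(m'\lambda^\kappa/s).
\]
Summing over the components gives $O(\Sigma_n(m,\lambda))$.

We now count evaluations. By the formulas in the proof of Proposition~\ref{prop:model}, a value of $\Psi_k$, or of the map $\theta$ of stage $k$, is computed from $O(1)$ values of attaching maps and of the maps of stage $k-1$. It thus costs $O(1)$ evaluations in all. Step~1 needs one value of $f$ for each vertex of each sphere. In step~2, we sample each path $\theta(e)$ at $O(\lambda)$ points, which cut it into pieces of $d_1$-length less than $1$. Cycles of $\Gamma$ have length at least $2$, so each piece is homotopic to the unique shortest path between its ends. This takes $O(m\lambda^\kappa)$ evaluations. The recorded classes determine $\tilde Z$ and the points $\bar v$. Steps~3 and~4 are then finite computations with reduced edge paths.

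(b) For $N\ge2$, there are at most $N^{2N}$ simplicial complexes with at most $N$ simplices, up to isomorphism. Indeed, list the simplices by nondecreasing dimension, and pad the list with blanks to length $N$. Each entry is a blank, a new vertex, or the union of two earlier entries, which leaves at most $N^2$ choices.

Let $\lambda\ge\lambda_0$ and $Q=m\lambda^\kappa\log m$. Suppose that every member of $\CW(n,m,\lambda)$ is homotopy equivalent to a complex with at most $N$ simplices. Proposition~\ref{prop:types} gives $2N\log N\ge cQ$. Hence $N\ge c'Q/\log Q$, and $\log Q=O(\log(m\lambda))$. This proves (b) for $\lambda\ge\lambda_0$. For $\lambda<\lambda_0$, we have $\Sigma_n(m,\lambda)=O(m)$, and a wedge of $m-1$ spheres needs at least $m-1$ simplices because of its homology.

(c) The lower bound is Proposition~\ref{prop:types}. The upper bound follows from (a) and the estimate $N^{2N}$, with $N=\lceil C\,\Sigma_n(m,\lambda)\rceil$.
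\end{proof}

\end{document}
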